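\documentclass[10pt]{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{obs}{Remark}[section]

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}

\numberwithin{equation}{section}

\usepackage[T1]{fontenc}
\usepackage{palatino}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Misalignment of vortex lines]
{Misalignment of vortex lines and 3D Navier-Stokes singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coherence of the vorticity direction is known to rule out singularities
in the 3D Navier-Stokes equations when it is imposed pointwise and
throughout an interval of time. We show that a scaling-invariant
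\emph{average} of the angle between vortex lines does the same, even if
it is large and is controlled only along a \emph{sequence} of times.
More precisely, as a first singular time is approached, the integral of
$|\omega(x)\times\omega(y)|/|x-y|^2$ over the region of intense
vorticity, in any ball around a singular point, tends to infinity. No
Type I condition is assumed, and a smooth force is allowed. The proof
rests on a kinematic inequality by which this integral controls the
energy of the flow in every physical scale.
\end{abstract}

\maketitle

\section{Introduction}

Written for the vorticity $\omega=\curl u$, the 3D Navier-Stokes
equations (NSE) with unit viscosity and a body force $g$ take the form
\begin{equation}\label{vorticity}
\partial_t\omega+(u\cdot\nabla)\omega=(\omega\cdot\nabla)u+\Delta\omega
+\curl g .
\end{equation}
The stretching term $(\omega\cdot\nabla)u$ vanishes if all the vortex
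lines are parallel. The geometric approach to regularity asks how far
from parallel they have to be for a singularity to form.

\medskip

Constantin and Fefferman \cite{CoFe93} proved that there is no
singularity as long as the direction $\xi=\omega/|\omega|$ is
Lipschitz-coherent in the region of intense vorticity. Beir\~ao da Veiga
and Berselli \cite{BeBe02} lowered this to $\frac12$-H\"older coherence.
Gruji\'c \cite{Gr09} localized their result, and Dascaliuc and Gruji\'c
\cite{DaGr13} made it the geometric hypothesis of their theorem on the
3D enstrophy cascade in physical scales. Under a Type I bound, any
modulus of continuity is enough \cite{GiMi11}. More recently, Lei, Ren
and Tian \cite{LRT25} obtained regularity when the intense vorticity
stays in a double cone, and Gruji\'c \cite{Gr26} treated logarithmically
small mean oscillations of $\xi$ for critical point singularities.
Hybrid classes, which balance the coherence against space-time
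integrability of $|\omega|$, are found in \cite{GrGu10}; see \cite{Mi21}
for a survey. Each of these conditions is imposed on a whole interval of
time, and takes a supremum over pairs of points or over balls.

\medskip

A second theory has no geometric content but asks for much less in time.
Escauriaza, Seregin and \v{S}ver\'ak \cite{ESS03} showed that a bound of
any size on the critical norm $\|u(t)\|_{L^3}$ prevents a singularity,
and Seregin \cite{Se12} showed that a bound along one sequence of times
suffices. This has been extended to the critical Besov spaces
$\dot B^{-1+3/p}_{p,q}$ with $p<\infty$ \cite{GKP16, AlBa19}, and
localized \cite{AlBa20}. The restriction $p<\infty$ makes the rescaled
flow decay at infinity, which is what the method needs. It also makes
these norms blind to coherence: on a straight vortex tube they grow with
the length of the tube.

\medskip

This paper joins the two theories. We call
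\begin{equation}\label{X}
\X(\omega)=\iint\frac{|\omega(x)\times\omega(y)|}{|x-y|^2}\,dx\,dy
=\iint\frac{|\sin\varphi(\xi(x),\xi(y))|}{|x-y|^2}\,
|\omega(x)|\,|\omega(y)|\,dx\,dy
\end{equation}
the \emph{misalignment} of $\omega$; here $\varphi$ denotes the angle
between two vectors. It is the angle of Constantin and Fefferman,
averaged with the vorticity as the weight. It is invariant under the
scaling of the NSE, and it vanishes on planar flows. Our main result,
Theorem \ref{main}, is that if $T$ is a first singular time and $x_0$ is
a singular point, then
\[
\lim_{t\uparrow T}\ \iint_{\substack{x,\,y\,\in\, B(x_0,r)\\
|\omega(x,t)|,\,|\omega(y,t)|\,>\,M}}
\frac{|\omega(x,t)\times\omega(y,t)|}{|x-y|^2}\,dx\,dy=\infty
\]
for every small $r>0$ and every $M\ge0$.

\medskip

To our knowledge, this is the first criterion on the coherence of the
vorticity direction that needs only a sequence of times. It is not a
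consequence of the critical norm results above, since $\X$ bounds none
of the norms $\dot B^{-1+3/p}_{p,\infty}$, $p<\infty$. The result is
local and allows a smooth force. It therefore applies to the forced
singularities constructed in \cite{Op26, LeRe26}, and bears on the
question, raised in \cite{Re26}, of whether the newly announced
singularities involve a loss of directional coherence.

\medskip

The role of coherence in the proof is not the usual one, and the
stretching term is never estimated. We show instead that \emph{a
localized incompressible flow cannot concentrate energy without
misaligning its vortex lines}:
\begin{equation}\label{intro-kin}
\frac1r\int_{B(y,r)}|u|^2\,dx\le C\,\X(\omega)
\qquad\text{for all $y$ and $r$.}
\end{equation}
This makes it possible to rescale at a singularity. The limit flow need
not decay, because it may contain infinitely long vortex tubes. But its
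data are planar far from the origin, and 2D regularity takes the place
of decay in the backward uniqueness argument of \cite{ESS03, Se12}.

\medskip

Section 2 proves \eqref{intro-kin}. Section 3 localizes the solution in
space and time, and Section 4 studies the limit flows. The main theorem
and two consequences are in Section 5.

\section{Misalignment and the energy in physical scales}

Nothing in this section involves time. Set
\[
\|a\|_*^2=\sup_{y\in\R^3,\ r>0}\ \frac1r\int_{B(y,r)}|a|^2\,dx ,
\]
and let $\Delta_j$, $j\in\mathbb Z$, be the Littlewood-Paley
projections, with symbols supported in $2^{j-1}\le|k|\le2^{j+1}$.

\medskip

Let $a\in C_c^\infty(\R^3)$ be divergence-free, and let
$\omega=\curl a$. The misalignment at scale $2^{-j}$ is
\[
m_j=4^j\iint_{|x-y|<2^{-j}}|\omega(x)\times\omega(y)|\,dx\,dy ,
\qquad\text{and}\qquad \sum_j m_j\le\frac43\,\X(\omega).
\]
Fix a non-negative radial $\phi\in C_c^\infty(B(0,\frac12))$ with
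integral 1. Then $\hat\phi(k)\ge\cos1>0$ for $|k|\le2$. Write
$\phi_\rho=\rho^{-3}\phi(\cdot/\rho)$ and
$\omega_j=\phi_{2^{-j}}*\omega$.

\begin{lem}\label{plane}
For every plane $\Pi$ with unit normal $n$,
\[
\int_\Pi(\omega_j\cdot n)^2\,d\sigma\le C\,4^jm_j .
\]
\end{lem}

\begin{proof}
Put $\psi=\phi_{2^{-j}}$. Since $\dv\omega_j=0$,
\begin{align*}
(\omega_j\cdot\nabla)\omega_j(x)
&=(\omega_j\cdot\nabla)\omega_j(x)-\omega_j(x)\dv\omega_j(x)\\
&=\iint\psi(x-y)\ \nabla\psi(x-z)\times
\bigl(\omega(z)\times\omega(y)\bigr)\,dy\,dz .
\end{align*}
The integral $\int\psi(x-y)|\nabla\psi(x-z)|\,dx$ is at most $C2^{4j}$,
and it vanishes unless $|y-z|<2^{-j}$. Hence
$\|(\omega_j\cdot\nabla)\omega_j\|_{L^1}\le C4^jm_j$. Now integrate
$\dv\bigl((\omega_j\cdot n)\,\omega_j\bigr)
=n\cdot(\omega_j\cdot\nabla)\omega_j$ over a half-space bounded by
$\Pi$.
\end{proof}

\begin{prop}\label{kinematic}
For every divergence-free $a\in C_c^\infty(\R^3)$,
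\begin{equation}\label{kin}
\|a\|_*^2+\sum_j4^{-j}\|\Delta_ja\|_{L^\infty}^2\le C\,\X(\curl a).
\end{equation}
\end{prop}

\begin{proof}
A ball of radius $r$ lies in a slab of width $2r$ normal to any of the
coordinate axes. So Lemma \ref{plane}, applied to each component, gives
$\|\omega_j\|_*^2\le C4^jm_j$.

\medskip

By the Biot-Savart law, and since $\hat\phi>0$ on $\{|k|\le2\}$, we have
$\Delta_ja=2^{-j}G_j*\omega_j$, where $G_j=2^{3j}G(2^j\cdot)$ and $G$ is
a fixed matrix of Schwartz functions. The norm $\|\cdot\|_*$ is
translation-invariant, and $\|G_j*f\|_{L^\infty}\le C2^j\|f\|_*$.
Therefore
\begin{equation}\label{blocks}
\|\Delta_ja\|_*^2+4^{-j}\|\Delta_ja\|_{L^\infty}^2\le Cm_j .
\end{equation}
This bounds the sum in \eqref{kin}.

\medskip

Fix $y$ and $r$. By \eqref{blocks}, the part of $a$ with $2^j<4/r$ is
bounded pointwise by $Cr^{-1}\X^{1/2}$. For the remaining part, take a
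Schwartz function $h$ with $|h|\ge1$ on $B(0,1)$ and with $\hat h$
supported in $B(0,1)$, and let $h_r=h((\cdot-y)/r)$. For $2^j\ge4/r$ the
spectra of the functions $h_r\Delta_ja$ have bounded overlap. Also
$\|h_rf\|_{L^2}^2\le Cr\|f\|_*^2$ for every $f$. Thus
\[
\int_{B(y,r)}\Bigl|\sum_{2^j\ge4/r}\Delta_ja\Bigr|^2dx
\le C\sum_{2^j\ge4/r}\|h_r\Delta_ja\|_{L^2}^2\le Cr\sum_jm_j .
\qedhere
\]
\end{proof}

\begin{obs}\label{tube}
Let $U\in C_c^\infty(\R^2)$ be divergence-free, let
$h\in C_c^\infty(\R)$, both non-zero, and consider the tube
$a_L=h(x_3/L)\,(U(x_1,x_2),0)$, $L\ge1$. Its vorticity is bounded, and
the first two components are $O(1/L)$. Hence
$|\omega(x)\times\omega(y)|\le C/L$, and $\X$ stays bounded as
$L\to\infty$. On the other hand,
$\|a_L\|_{\dot B^{-1+3/p}_{p,\infty}}\ge cL^{1/p}$ for every $p<\infty$.
\end{obs}

\begin{obs}
Integrating $(\omega_j\cdot\nabla)\omega_j$ over a half-space is a
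virial identity of the kind used for steady Euler and Beltrami fields;
cf. \cite{ChCo15}. Scaling-invariant bounds were drawn from the
condition $\dv\omega=0$ in \cite{LRT25}, there by means of fluxes and
under a pointwise cone condition.
\end{obs}

Call a field \emph{planar} if, after a rotation, it has the form
$(U(x_1,x_2),0)$ with $U\in L^2(\R^2)$ divergence-free. Say that a field
$a$ has a \emph{planar far field} if every weak limit in $L^2_{loc}$ of
translates $a(\cdot+y_k)$, $|y_k|\to\infty$, is planar. The rotation may
depend on the limit, and the limit may be zero.

\begin{lem}\label{far}
Let $a_n\in C_c^\infty(\R^3)$ be divergence-free, with
$\sup_n\X(\curl a_n)<\infty$ and $a_n\rightharpoonup a$ in $L^2_{loc}$.
Then $a$ has a planar far field.
\end{lem}

\begin{proof}
Write $\zeta_n=\curl a_n$. Along a subsequence, the measures
$|\zeta_n(x)\times\zeta_n(y)|\,|x-y|^{-2}dx\,dy$ converge weakly-$*$ to
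a finite measure $\mu$ on $\R^3\times\R^3$. If $\theta_1,\theta_2$ are
scalar test functions supported in a closed ball $B$ of radius $L$, then
\[
\bigl|\langle\curl a,\theta_1\rangle\times
\langle\curl a,\theta_2\rangle\bigr|
\le4L^2\|\theta_1\|_{L^\infty}\|\theta_2\|_{L^\infty}\,\mu(B\times B).
\]
The right-hand side tends to zero when the ball and the test functions
are translated to infinity. So if $b$ is a weak limit of
$a(\cdot+y_k)$, all the vectors $\langle\curl b,\theta\rangle$ are
parallel. After a rotation, $\curl b=fe_3$ for a scalar distribution
$f$, and $\partial_3f=\dv\curl b=0$.

\medskip

By \eqref{kin}, $\|b\|_*<\infty$, and a harmonic function of finite
$\|\cdot\|_*$ norm is zero. The field $b(\cdot+he_3)-b$ has zero curl
and zero divergence, so $b$ does not depend on $x_3$. Since
$\Delta b=-\nabla f\times e_3$, the component $b_3$ is harmonic and
hence zero. Thus $b=(U(x_1,x_2),0)$. Comparing a cylinder of radius $r$
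and height $2r$ with $B(0,2r)$, and letting $r\to\infty$, we get
$\|U\|_{L^2(\R^2)}\le\|b\|_*$.
\end{proof}

\section{Spatiotemporal localization}

Let $\Omega\subset\R^3$ be a ball, and let
$g\in C^\infty(\overline\Omega\times[0,T])$. A pair $(u,p)$ with
$u\in L^\infty_tL^2_x\cap L^2_tH^1_x$ and $p\in L^{3/2}$ is a
\emph{suitable weak solution} in $\Omega\times(0,T)$ if, in the sense of
distributions,
\begin{gather*}
\partial_tu+(u\cdot\nabla)u+\nabla p=\Delta u+g,\qquad\dv u=0,\\
\partial_t|u|^2+2|\nabla u|^2\le\Delta|u|^2
-\dv\bigl((|u|^2+2p)u\bigr)+2g\cdot u .
\end{gather*}
A point of $\Omega\times(0,T]$ is \emph{regular} if $u$ is bounded near
it, and \emph{singular} otherwise. Write
$Q_\rho(x,t)=B(x,\rho)\times(t-\rho^2,t)$. We use three classical facts
\cite{CKN82, LaSe99, ESS03, Se62}.

\medskip

\noindent (R1) There is an absolute $\varepsilon_0>0$ such that, if
\[
\rho^{-2}\iint_{Q_\rho}\bigl(|u|^3+|p|^{3/2}\bigr)
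+\rho^3\|g\|_{L^\infty(Q_\rho)}<\varepsilon_0,
\]
then $u$ is bounded in $Q_{\rho/2}$. If $g=0$, each $\nabla^lu$ is
continuous on the closure of $Q_{\rho/2}$ and is bounded there by
$C_l\rho^{-1-l}$.

\smallskip

\noindent (R2) The singular points form a relatively closed set of
one-dimensional parabolic Hausdorff measure zero.

\smallskip

\noindent (R3) Near a regular point, all spatial derivatives of $u$ are
bounded. By the equation for $\Delta p$, both $p$ and $\partial_tu$ then
lie locally in $L^{3/2}_tC^l_x$ for every $l$.

\medskip

The first lemma replaces $u$ by a compactly supported flow. The
truncation is that of \cite{NePe99, AlBa20}, and the $L^1$ bound is
Constantin's \cite{Co90}. Below, $R_i$ are the Riesz transforms.

\begin{lem}\label{trunc}
Suppose that all points of $\Omega\times(0,T)$ are regular, and let
$\overline{B(x_0,r)}\subset\Omega$. Then there are $t_0<T$, a ball
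$B'=B(x_0,r')$ with $r'<r$, and a divergence-free field
$w\in L^\infty_tL^2_x\cap L^2_tH^1_x$ on $\R^3\times[t_0,T)$, smooth in
$x$, with the following properties.
\begin{enumerate}
\item $w=u$ on $B'$, $w=0$ outside $B(x_0,r)$, and $\nabla w$ is bounded
outside $B'$.
\item $\partial_tw+(w\cdot\nabla)w+\nabla\pi=\Delta w+f$, where
$\pi=R_iR_j(w_iw_j)$ and $f\in L^{3/2}(t_0,T;L^2(\R^3))$.
\item $\sup_{t_0\le t<T}\|\curl w(t)\|_{L^1}<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
By (R2), there is a shell $A=\{r'<|x-x_0|<r''\}$, $0<r'<r''<r$, whose
closure contains no singular point at time $T$. Fix $t_0\in(0,T)$. The
bounds in (R3) then hold on a neighborhood of $\overline A$, for
$t_0\le t<T$.

\medskip

Let $\chi\in C_c^\infty(B(x_0,r''))$ be equal to 1 near $\overline{B'}$.
The function $u\cdot\nabla\chi$ is supported in $A$ and has mean zero.
Let $\mathcal B$ be the Bogovskii operator of $A$
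\cite[Section III.3]{Ga11}. This is a linear right inverse of the
divergence on functions of mean zero; it preserves $C_c^\infty(A)$ and
is bounded from $H^l_0$ to $H^{l+1}_0$. Set
\[
w=\chi u-\mathcal B(u\cdot\nabla\chi),\qquad
F=\partial_tw+(w\cdot\nabla)w-\Delta w+\nabla(\chi p).
\]
Then (1) holds. Moreover $F=g$ on $B'$, $F=0$ outside $B(x_0,r'')$, and
$F\in L^{3/2}(t_0,T;C^1)$ by (R3). So (2) holds with $f$ the Leray
projection of $F$.

\medskip

The field $\zeta=\curl w$ solves \eqref{vorticity} with $w$ and $F$ in
place of $u$ and $g$. Multiply by $\zeta/(|\zeta|^2+\epsilon^2)^{1/2}$,
integrate, and let $\epsilon\to0$. This gives
\[
\|\zeta(t)\|_{L^1}\le\|\zeta(t_0)\|_{L^1}
+\int_{t_0}^T\!\!\int\bigl(|\zeta|\,|\nabla w|+|\curl F|\bigr)\,dx\,dt
<\infty .\qedhere
\]
\end{proof}

The second lemma carries a bound on $\|\cdot\|_*$ forward in time, at
each scale for the corresponding parabolic time. It is the local energy
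estimate of Lemari\'e-Rieusset \cite{Le02} (see also \cite{JiSv14}),
with a force added.

\begin{lem}\label{energy}
Let $v$ be a divergence-free field on $\R^3\times[0,1)$, smooth and
compactly supported in $x$, that solves the NSE with the pressure
$q=R_iR_j(v_iv_j)$ and a force $f$. Suppose that
$\|f\|_{L^{3/2}(0,1;L^2)}\le1$ and $\|v(0)\|_*^2\le N$, where $N\ge1$.
Then there are $K$ and $\sigma\in(0,1]$, depending only on $N$, such
that
\begin{equation}\label{le}
\sup_{0\le s<s_r}\int_{B(y,r)}|v(s)|^2\,dx
+\int_0^{s_r}\!\!\int_{B(y,r)}|\nabla v|^2\,dx\,ds\le Kr
\end{equation}
for all $y$ and $r$, where $s_r=\min\{1,\sigma r^2\}$.
\end{lem}

\begin{proof}
Rescale so that $r$ becomes 1. This preserves $\|v(0)\|_*$. On the time
interval $(0,\min\{1,r^{-2}\})$, the $L^1_sL^2_x$ norm of the rescaled
force is at most $r^{-1/2}\min\{r^2,1\}^{1/3}\le1$. For $s$ in this
interval, put
\[
Y(s)=\sup_y\Bigl(\sup_{s'\le s}\int_{B(y,1)}|v(s')|^2
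+\int_0^s\!\!\int_{B(y,1)}|\nabla v|^2\Bigr),
\]
which is a continuous function. By interpolation,
$\int_0^s\int_{B(y,4)}|v|^3\le Cs^{1/4}Y^{3/2}$.

\medskip

On $B(y,2)$, split $q$ into the contributions of $B(y,4)$ and of its
complement. The first is estimated by the Calder\'on-Zygmund inequality.
The second has oscillation at most $CY$, since the gradient of the
kernel is $O(|x|^{-4})$. So, for a suitable function $c$ of time alone,
$\int_0^s\int_{B(y,2)}|q-c|^{3/2}\le Cs^{1/4}Y^{3/2}$. The energy
identity, with a cut-off supported in $B(y,2)$, now gives
\[
Y\le C\bigl(N+sY+s^{1/4}Y^{3/2}+Y^{1/2}\bigr).
\]
By continuity, $Y(s)\le CN$ for $s\le c_0N^{-2}$, with $c_0>0$ absolute.
\end{proof}

\section{Flows with a planar far field}

Fix $K$ and $\sigma$. In this section the constants may depend on them,
and $B_R=B(0,R)$.

\medskip

Let $\cS$ be the class of pairs $(v,q)$ on $\R^3\times(0,1)$ such that
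\begin{itemize}
\item $(v,q)$ is a suitable weak solution with zero force in every
$B_R\times(0,1)$;
\item $v$ is weakly continuous from $[0,1]$ to $L^2_{loc}$, and
\eqref{le} holds;
\item $q=R_iR_j(v_iv_j)$.
\end{itemize}
The singular integral defining $q$ converges at infinity. Indeed, for
$R\ge\sigma^{-1/2}$ and all times, \eqref{le} gives
\begin{equation}\label{tail}
\int_{|x|>2R}\frac{|v|^2}{|x|^3}\,dx\le CR^{-2}.
\end{equation}
On each unit cube $I$ the norm $\|v(s)\|_{L^2(I)}$ is uniformly bounded,
so that
\[
\int_I|v|^3\le C\|v\|_{L^2(I)}^{3/2}\|v\|_{H^1(I)}^{3/2}
\le C\|v\|_{H^1(I)}^2 .
\]
Summing over cubes, and using \eqref{le}, \eqref{tail} and the
Calder\'on-Zygmund inequality, we obtain
\begin{equation}\label{cubic}
\int_0^1\!\!\int_{B_R}\bigl(|v|^3+|q|^{3/2}\bigr)\,dx\,ds\le CR
\qquad(R\ge\sigma^{-1/2}).
\end{equation}

\medskip

The class $\cS$ is invariant under translations, and it is compact in
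the following sense. Let $(v_n,q_n)$ be either elements of $\cS$, or
solutions as in Lemma \ref{energy} that satisfy \eqref{le} and whose
forces tend to zero in $L^{3/2}(0,1;L^2)$. Then there is
$(v,q)\in\cS$ such that, along a subsequence and for every $R$,
\begin{equation}\label{conv}
\begin{gathered}
v_n\to v\ \text{ in }L^3(B_R\times(0,1)),\qquad
q_n\to q\ \text{ in }L^{3/2}(B_R\times(0,1)),\\
v_n(s)\rightharpoonup v(s)\ \text{ in }L^2(B_R)\ \text{ for every }
s\in[0,1].
\end{gathered}
\end{equation}
To see this, note that $\partial_sv_n$ is bounded in
$L^{3/2}(0,1;W^{-1,3/2}(B_R))$, which also defines $v_n(1)$, and that
$v_n$ is bounded in $L^{10/3}(B_R\times(0,1))$. The Aubin-Lions and
Arzel\`a-Ascoli theorems give the convergence of $v_n$. The convergence
of $q_n$ follows from that of $v_n$ and the uniform bound \eqref{tail}.
The local energy inequality and \eqref{le} pass to the limit by lower
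semicontinuity.

\medskip

The initial data in \eqref{conv} converge only weakly, and they may
concentrate a finite amount of energy on thin tubes. The next lemma
shows that none of this energy reappears in the limit at positive times.

\begin{lem}\label{nojump}
Let $(v,q)\in\cS$. There are times $s_k\downarrow0$, which can be chosen
outside any given null set, such that $v(s_k)\to v(0)$ strongly in
$L^2_{loc}$.
\end{lem}

\begin{proof}
Let $\rho\le1\le R$. By the equation and the formula for $q$,
\[
\partial_s(\phi_\rho*v)=\Delta\phi_\rho*v-\Gamma_\rho*(v\otimes v),
\qquad|\Gamma_\rho(x)|\le C(\rho+|x|)^{-4},
\]
where $\Gamma_\rho$ is the kernel of the mollified, Leray-projected
divergence.

\medskip

For $s<\sigma\rho^2$, the bound $\int_{B(y,r)}|v(s)|^2\le Kr$ holds for
all $r\ge\rho$. It follows that $\Gamma_\rho*(v\otimes v)$ is at most
$C\rho^{-3}$ pointwise. Splitting $v\otimes v$ at $|x|=2R$, we also see
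that it is at most $CR\rho^{-1}$ in $L^1(B_R)$. So it is at most
$CR^{1/2}\rho^{-2}$ in $L^2(B_R)$, and the same is true of
$\Delta\phi_\rho*v$. Integrating in time, we get for almost every
$s<\sigma\rho^2$
\[
\|v(s)-v(0)\|_{L^2(B_R)}\le C\rho\,\|\nabla v(s)\|_{L^2(B_{R+1})}
+CR^{1/2}\frac{s}{\rho^2}+\|\phi_\rho*v(0)-v(0)\|_{L^2(B_R)} .
\]

The function $\|\nabla v(s)\|_{L^2(B_k)}^2$ is integrable near $s=0$,
while $1/s$ is not. Hence we can choose $s_k\downarrow0$, outside any
null set, with
\[
\epsilon_k^2:=s_k\|\nabla v(s_k)\|_{L^2(B_k)}^2\to0 .
\]
Take $\rho_k^2=s_k/\max\{\epsilon_k,s_k^{1/2}\}$. Then $\rho_k\to0$,
$s_k/\rho_k^2\to0$, and
$\rho_k^2\|\nabla v(s_k)\|_{L^2(B_k)}^2\le\epsilon_k$. All three terms
above tend to zero.
\end{proof}

\begin{lem}\label{planar}
Let $(v,q)\in\cS$ have planar initial data. Then $(v,q)$ is the
corresponding solution of the 2D NSE. In particular, $v$ and $q$ are
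bounded on $\R^3\times[\frac14,1]$.
\end{lem}

\begin{proof}
After a rotation, $v(0)=(U(x_1,x_2),0)$. Let $(V,P)$ be the 2D Leray
solution with data $U$, regarded as a flow on $\R^3$. It is smooth and
bounded away from $s=0$. On $\R^2\times(0,1)$ it satisfies
\[
V\in C([0,1];L^2)\cap L^3,\qquad\nabla V\in L^2,\qquad P\in L^{3/2}.
\]
In particular $(V,P)$ obeys a bound of the form \eqref{cubic}.

\medskip

Put $W=v-V$ and $\Pi=q-P$. Since $V$ is smooth for $s>0$, the local
energy inequality for $v$ yields
\[
\partial_s|W|^2+2|\nabla W|^2\le\Delta|W|^2
-\dv\bigl(|W|^2v+2\Pi W\bigr)-2W\cdot(W\cdot\nabla)V .
\]
Let $\theta=\theta_0(\cdot/R)$, where $\theta_0\in C_c^\infty(B_2)$
equals 1 on $B_1$. We test with $\theta^2$, starting from the times
$s_k$ of Lemma \ref{nojump}. By that lemma, the initial term tends to
zero as $k\to\infty$. Ladyzhenskaya's inequality on each plane
$\{x_3=\text{const}\}$ gives
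\begin{align*}
2\Bigl|\int\theta^2\,W\cdot(W\cdot\nabla)V\Bigr|
&\le C\|\nabla V\|_{L^2(\R^2)}\|\theta W\|_{L^2}
\|\nabla(\theta W)\|_{L^2}\\
&\le\int\theta^2|\nabla W|^2+\frac{C}{R^2}\int_{B_{2R}}|W|^2
+C\|\nabla V\|_{L^2(\R^2)}^2\int\theta^2|W|^2 .
\end{align*}
By Gronwall's lemma, with $C$ depending on $U$ but not on $R$,
\begin{equation}\label{rel}
\operatorname*{ess\,sup}_{0<s<1}\int\theta^2|W|^2
+\int_0^1\!\!\int\theta^2|\nabla W|^2
\le C\int_0^1\!\!\int_{B_{2R}}
\Bigl(\frac{|W|^2}{R^2}+\frac{|W|^2|v|+|\Pi|\,|W|}{R}\Bigr).
\end{equation}

We use \eqref{rel} twice. First, by \eqref{le} and \eqref{cubic}, its
right-hand side stays bounded as $R\to\infty$. Hence
$W\in L^\infty_sL^2_x\cap L^2_sH^1_x$ on all of $\R^3$, and so
$W\in L^3(\R^3\times(0,1))$. With this information, H\"older's
inequality and \eqref{cubic} bound the right-hand side of \eqref{rel} by
$C(R^{-1}+R^{-2/3}+R^{-1/3})$. Therefore $W=0$. Then $\Pi$ depends on
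time alone, and \eqref{cubic} forces $\Pi=0$.
\end{proof}

We recall two theorems from \cite[Sections 4 and 5]{ESS03}. They concern
a bounded vector field $\zeta$, with $\partial_s\zeta$ and
$\nabla^2\zeta$ locally square-integrable, that satisfies
\begin{equation}\label{heat}
|\partial_s\zeta-\Delta\zeta|\le C\bigl(|\zeta|+|\nabla\zeta|\bigr).
\end{equation}
\emph{Backward uniqueness}: if \eqref{heat} holds in a half-space over a
time interval, and $\zeta$ vanishes there at the final time, then
$\zeta$ vanishes there throughout the interval. \emph{Unique
continuation}: if \eqref{heat} holds in a ball over a time interval, and
$\zeta$ vanishes on a smaller ball over that interval, then $\zeta$
vanishes on the larger ball as well.

\begin{prop}\label{rigid}
Let $(v,q)\in\cS$. If $v(0)$ has a planar far field and $v(1)=0$, then
$v=0$ and $q=0$ on $\R^3\times(\frac12,1)$.
\end{prop}

\begin{proof}
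We claim that there is an integer $k$ such that, whenever $|y|\ge k$ and
$\frac12\le s\le1$, some $\rho\in[\frac1k,\frac12]$ satisfies
\begin{equation}\label{small}
\rho^{-2}\iint_{Q_\rho(y,s)}\bigl(|v|^3+|q|^{3/2}\bigr)<\varepsilon_0 .
\end{equation}
If not, there are points $(y_k,s_k)$ with $|y_k|\ge k$ at which
\eqref{small} fails for all $\rho\in[\frac1k,\frac12]$. Along a
subsequence, $s_k\to s$, and the translates of $(v,q)$ by $y_k$ converge
as in \eqref{conv} to some $(V,P)\in\cS$. For this limit, \eqref{small}
fails at $(0,s)$ for every $\rho\le\frac12$. But $V(0)$ is planar. By
Lemma \ref{planar}, the left-hand side of \eqref{small} for $(V,P)$ is
$O(\rho^3)$. This proves the claim.

\medskip

By (R1), $v$ and its spatial derivatives are bounded and continuous on
$\{|y|>k\}\times[\frac12,1]$. There $\zeta=\curl v$ satisfies
\eqref{heat} and vanishes at $s=1$. Backward uniqueness, applied to the
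half-spaces that miss $\overline{B_k}$, gives $\zeta=0$ on
$\{|y|>k\}\times(\frac12,1)$.

\medskip

The singular points with $\frac12<s<1$ lie in $\overline{B_k}$. By (R2),
the times free of singular points form an open subset of $(\frac12,1)$
of full measure. On each compact interval of such times, \eqref{heat}
holds in $B_{k+1}$ by (R3), and unique continuation gives $\zeta=0$. So
$v(s)$ is harmonic on $\R^3$ for almost every $s\in(\frac12,1)$. It
vanishes by \eqref{le}, and then so does $q(s)$.
\end{proof}

\section{Blow-up of the misalignment}

Let $(u,p)$ be a suitable weak solution in $\Omega\times(0,T)$, with a
force $g\in C^\infty(\overline\Omega\times[0,T])$. Let
$\overline{B(x_0,r)}\subset\Omega$ and $M\ge0$. The region of intense
vorticity near $x_0$ and its misalignment are
\[
E(t)=\{x\in B(x_0,r):|\omega(x,t)|>M\},\qquad
\X_{r,M}(t)=\X\bigl(\omega(t)\,\mathbf 1_{E(t)}\bigr).
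\]

\bigskip

\noindent\textbf{(A1) \, No Earlier Singularity}

\medskip

\noindent All points of $\Omega\times(0,T)$ are regular.

\bigskip

\noindent\textbf{(A2) \, Coherence on Average}

\medskip

\noindent There is a sequence of times $t_n\uparrow T$ with
$\sup_n\X_{r,M}(t_n)<\infty$.

\medskip

\begin{obs}
Assumption (A1) holds at the first singular time of a smooth flow of
finite energy on $\R^3$ or on the torus. In (A2), the bound and the
threshold $M$ may be arbitrarily large, $r$ may be arbitrarily small,
and the sequence may be arbitrarily sparse. Nothing is assumed between
the times $t_n$.
\end{obs}

\begin{thm}\label{main}
If (A1) and (A2) hold, then $(x_0,T)$ is a regular point. Equivalently,
if (A1) holds and $(x_0,T)$ is singular, then
\[
\lim_{t\uparrow T}\X_{r,M}(t)=\infty
\]
for all $r$ and $M$ as above.
\end{thm}

\begin{proof}
Let $w$, $\pi$, $f$ and $B'$ be as in Lemma \ref{trunc}, and let
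$\zeta=\curl w$. On $B'\cap E(t)$ we have $\zeta=\omega$. Outside this
set, $|\zeta|\le M'$ for some $M'$ independent of $t$. Since $\zeta$ is
supported in $\overline{B(x_0,r)}$,
\[
\X(\zeta(t))\le\X_{r,M}(t)+CM'r\,\|\zeta(t)\|_{L^1}.
\]
By (A2) and Lemma \ref{trunc}(3), there is $A$ such that
\begin{equation}\label{bound}
\X(\zeta(t_n))\le A\qquad\text{for all large $n$.}
\end{equation}

\medskip

We rescale. Put $\lambda_n=(T-t_n)^{1/2}$ and, for $0\le s<1$,
\[
v_n(y,s)=\lambda_n\,w(x_0+\lambda_ny,\ t_n+\lambda_n^2s).
\]
Define $q_n$ and $f_n$ from $\pi$ and $f$ in the same way, with the
factors $\lambda_n^2$ and $\lambda_n^3$. Then
\[
\|f_n\|_{L^{3/2}(0,1;L^2)}\le\lambda_n^{1/6}
\|f\|_{L^{3/2}(t_0,T;L^2)}\to0 .
\]
As $\X$ is scaling-invariant, $\X(\curl v_n(0))\le A$. Proposition
\ref{kinematic} then gives $\|v_n(0)\|_*^2\le CA$. By Lemma
\ref{energy}, the $v_n$ satisfy \eqref{le} with fixed $K$ and $\sigma$.
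So a subsequence converges as in \eqref{conv} to some $(v,q)\in\cS$. By
Lemma \ref{far}, $v(0)$ has a planar far field.

\medskip

Next we show that $v(1)=0$. As $t\uparrow T$, $w(t)$ converges weakly in
$L^2$ to a field $w(T)$. Hence $\Delta_jw(t_n)\to\Delta_jw(T)$
pointwise. By \eqref{kin}, \eqref{bound} and Fatou's lemma, the numbers
\[
\epsilon_j=2^{-j}\|\Delta_jw(T)\|_{L^\infty}
\]
are square-summable. We have
$v_n(1)=\lambda_nw(x_0+\lambda_n\,\cdot\,,T)$. For a test function
$\theta$, a Littlewood-Paley decomposition therefore gives
\[
|\langle v_n(1),\theta\rangle|\le C_\theta\sum_j\epsilon_j\,
\min\bigl\{2^j\lambda_n,\ (2^j\lambda_n)^{-1}\bigr\}.
\]
The right-hand side tends to zero, because $\lambda_n\to0$ and
$\epsilon_j\to0$ as $j\to\infty$. Thus $v(1)=0$.

\medskip

By Proposition \ref{rigid}, $v$ and $q$ vanish for $\frac12<s<1$. So, on
the cylinder $Q=Q_{1/2}(0,1)$,
\[
v_n\to0\ \text{ in }L^3(Q),\qquad q_n\to0\ \text{ in }L^{3/2}(Q).
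\]
For large $n$, the field $v_n$ coincides on $Q$ with the rescaling of
$u$. Let $p_n$ and $g_n$ be the rescalings of $p$ and $g$. Then
$g_n\to0$ uniformly. Comparing the equations for $u$ and $w$, we find
that $\nabla(p_n-q_n)=g_n-f_n$ on $Q$, and this tends to zero in
$L^{3/2}(Q)$. By Poincar\'e's inequality, $p_n-c_n\to0$ in $L^{3/2}(Q)$
for suitable functions $c_n$ of time alone. Hence (R1) applies to
$(v_n,p_n-c_n)$ on $Q$ when $n$ is large. It follows that $u$ is bounded
near $(x_0,T)$.
\end{proof}

\begin{obs}
Rescaling along the times $t_n$ and finishing by backward uniqueness is
the scheme of \cite{Se12}. The closest earlier result for a sequence of
times is \cite{AlBa19}. It assumes a bound in
$\dot B^{-1+3/p}_{p,\infty}$, $p<\infty$, and the vanishing of the
rescaled final profile. By Remark \ref{tube}, (A2) gives no such bound.
At $p=\infty$, the criterion of \cite{WaZh17} allows two components of
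the velocity to be large in $BMO^{-1}$. It requires bounds at all times,
and a Besov bound with $p<\infty$ on the third component. Here, Lemmas
\ref{far}, \ref{nojump} and \ref{planar} replace the decay that these
hypotheses provide.
\end{obs}

\medskip

Theorem \ref{main} also shows how coherence and the size of the
vorticity trade off against each other at every time close to a
singularity. For $0\le\gamma\le1$, let
\[
H_\gamma(t)=\sup_{x,y\in E(t),\ x\ne y}
\frac{\bigl|\sin\varphi\bigl(\xi(x,t),\xi(y,t)\bigr)\bigr|}
{|x-y|^\gamma}
\]
be the H\"older constant of the direction in the region of intense
vorticity.

\begin{thm}\label{trade}
Suppose that (A1) holds and that $(x_0,T)$ is singular. Then, for
$0\le\gamma\le1$,
\begin{equation}\label{holder}
\lim_{t\uparrow T}\ H_\gamma(t)\,
\|\omega(t)\|_{L^{6/(4+\gamma)}(E(t))}^2=\infty .
\end{equation}
Moreover, if $1<\alpha,\beta<3$ and $\frac1\alpha+\frac1\beta=\frac43$,
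then
\begin{equation}\label{product}
\lim_{t\uparrow T}\ \inf_{|e|=1}\
\|\omega(t)\times e\|_{L^\alpha(E(t))}\,
\|\omega(t)\|_{L^\beta(E(t))}=\infty .
\end{equation}
\end{thm}

\begin{proof}
For $x,y\in E(t)$ and a unit vector $e$,
\begin{align*}
|\omega(x)\times\omega(y)|
&\le H_\gamma\,|x-y|^\gamma\,|\omega(x)|\,|\omega(y)|,\\
|\omega(x)\times\omega(y)|
&\le|\omega(x)\times e|\,|\omega(y)|+|\omega(x)|\,|\omega(y)\times e| .
\end{align*}
The second bound is the triangle inequality for the sine of the angle
between two lines. By the Hardy-Littlewood-Sobolev inequality, each of
the quantities in \eqref{holder} and \eqref{product} is at least a
constant times $\X_{r,M}(t)$. Apply Theorem \ref{main}.
\end{proof}

\begin{obs}
Since $H_0\le1$, the case $\gamma=0$ of \eqref{holder} is the known
local form of Seregin's theorem for $\|\omega\|_{L^{3/2}}$. Any positive
H\"older exponent lowers $\frac32$ to a supercritical value. For
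example, the $\frac12$-H\"older coherence of \cite{BeBe02, DaGr13},
assumed only at a sequence of times, prevents a singularity if $\omega$
is bounded in $L^{4/3}$ at those times.
\end{obs}

\begin{obs}
We point out what is not proved here. The argument uses compactness and
gives no rate for the divergence of $\X_{r,M}$. Theorem \ref{main} does
not contain the criterion of \cite{BeBe02}, because H\"older coherence
alone does not visibly bound $\X$, and it does not contain the criterion
for $\|u\|_{L^3}$. Finally, our results concern the regularity side of
the coherence hypothesis in \cite{DaGr13}. They do not establish an
enstrophy cascade.
\end{obs}

\end{document}
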